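\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\omt}{\widetilde{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\Cw}{\mathcal{C}_{\omega}}
\newcommand{\QQ}{\mathfrak{Q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the T(P) theorem]
{A short proof of the T(P) theorem for Zygmund spaces on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasin and Doubtsov used testing on polynomials to describe the convolution
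Calder\'{o}n--Zygmund operators whose restrictions to a bounded Lipschitz
domain $D$ act boundedly on the Zygmund space $\Cw(D)$.
We give a short proof of their theorem in full generality.
Each function in $\Cw(D)$ is written as a sum of smooth pieces, one for each
dyadic scale, and both implications are derived from Taylor's formula for
these pieces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic definitions}

\subsubsection{Restricted Calder\'{o}n--Zygmund operators}
Suppose that a function $K\in C^{k}(\Rd\setminus\{0\})$, $k\ge 1$, is
homogeneous of degree $-d$ and has mean zero on the unit sphere. Then
\[
Tf(x)=PV\int_{\Rd}K(x-y)f(y)\,dy
\]
is called a $C^k$-smooth homogeneous Calder\'{o}n--Zygmund operator.
We need one classical fact about it: for $f\in L^2(\Rd)$, the principal value
exists a.e.\ and $\|Tf\|_{L^2}\le C\|f\|_{L^2}$ (see \cite[Ch.\,II]{S}).
The \textit{restriction} of $T$ to a domain $D$ is the operator
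$T_Df=\chi_D\,T(\chi_Df)$.

\subsubsection{Lipschitz domains}

\begin{df}\label{df:lip}
A bounded domain $D\subset\Rd$ is \textit{Lipschitz} if there are
$\delta,R>0$ with the following property. Each $a\in\partial D$ is the center
of a (possibly rotated) cube $\QQ$ of side $R$ such that, in suitable
orthonormal coordinates $x=(x',x_d)$,
\[
D\cap\QQ=\{x\in\QQ:\ x_d>A(x')\}
\]
for some $\delta$-Lipschitz function $A:\mathbb{R}^{d-1}\to\mathbb{R}$.
\end{df}

\subsubsection{Zygmund spaces}

\begin{df}[see \cite{Ja,VD}]\label{df:om}
Let $\om$ be a continuous increasing function on $[0,\infty)$ that vanishes
exactly at the origin. It is a \textit{modulus of continuity of order} $n$ if
$n$ is the least positive integer for which
\begin{align}
\om(st)&\le C_q\, s^q\om(t),\quad s\ge1,
  &&\text{for some } q\in[n,n+1),\label{eq:upper}\\
\om(st)&\le C_r\, s^r\om(t),\quad s\le1,
  &&\text{for all } r\in(n-1,n).\label{eq:lower}
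\end{align}
\end{df}

All cubes other than $\QQ$ have edges parallel to the axes; $|Q|$ and
$\ell(Q)$ stand for the volume and the side of $Q$. Let $\Pn$ consist of the
polynomials of degree at most $n$, and put
\[
\osc(f,Q)=\min_{S\in\Pn}\frac1{|Q|}\int_Q|f-S|\,dx .
\]
For fixed $Q$, this is a seminorm in $f$.

\begin{df}\label{df:zyg}
Let $\om$ have order $n$. The \textit{Zygmund space} $\Cw(D)$ is the set of
$f\in L^1(D)$ with finite norm
\[
\|f\|=\|f\|_{\om,D}+\|f\|_{L^1(D)},\quad\text{where}\quad
\|f\|_{\om,D}=\sup_{Q\subset D}\frac{\osc(f,Q)}{\om(\ell(Q))}.
\]
\end{df}

For a Lipschitz domain, one gets the same set by requiring only that
$f\in L^1_{loc}(D)$ and $\|f\|_{\om,D}<\infty$; see Remark~\ref{rem:loc}.

\subsection{T(1) and T(P) theorems}
Janson \cite{Ja} studied the action of Fourier multipliers on generalized
Zygmund spaces on $\Rd$. On a domain, the boundary comes into play.
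Mateu, Orobitg and Verdera \cite{MOV} showed that $T_D$ preserves
$\mathrm{Lip}_\al(D)$, $0<\al<1$, when the kernel is even and $\partial D$ is
of class $C^{1+\al}$. Vasin \cite{V19} obtained a T(1) criterion for Campanato
spaces of low smoothness. For higher smoothness, one tests on polynomials:
Prats and Tolsa \cite{PT} proved that, for a Lipschitz domain and $p>d$, the
operator $T_D$ is bounded on $W^{n,p}(D)$ exactly when it sends
$\mathcal{P}_{n-1}$ into this space. A wavelet approach to Sobolev estimates
on domains was later developed by Di Plinio, Green and Wick \cite{DGW}.

The subject of this note is the T(P) theorem for Zygmund spaces due to Vasin
and Doubtsov \cite{VD}. See \cite{V18,V20} for earlier work of Vasin on this
criterion and \cite{V23} for an application to even kernels.

\subsection{Main theorem}
For $\om$ of order $n$, set
\[
\omt(\ell)=\frac{\om(\ell)}
{\max\left\{1,\int_\ell^1\om(s)s^{-n-1}\,ds\right\}},\qquad \ell>0.
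\]

\begin{thm}[{\cite[Theorem~1.3]{VD}}]\label{thm:main}
Suppose that $\om$ is a modulus of continuity of order $n\in\mathbb{N}$,
$D\subset\Rd$ is a bounded Lipschitz domain, and $T$ is a $C^{n+1}$-smooth
homogeneous Calder\'{o}n--Zygmund operator. For $T_D$ to be bounded on
$\Cw(D)$, the following pair of conditions is necessary and sufficient:
\begin{enumerate}
\item[(i)] $T_DP\in\Cw(D)$ for all $P\in\Pn$;
\item[(ii)] there is a constant $C$ such that
\[
\osc(T_DP,Q)\le C\|P\|\,\omt(\ell(Q))
\]
whenever $Q\subset D$ is a cube with center $x_0$ and $P$ is a homogeneous
polynomial of degree $n$ in $x-x_0$.
\end{enumerate}
\end{thm}

The proof in \cite{VD} works with polynomials of near best approximation.
To control them, it uses Whitney coverings, an extension theorem based on a
lemma of DeVore and Sharpley, an iterated Calder\'{o}n--Zygmund decomposition
of John--Nirenberg type, and telescoping estimates along chains of cubes.
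The extremal functions for the necessity part are analyzed separately.

We replace all of these steps by one construction. A mollification gives
$f=\sum_t f_t$, where $t=1,\frac12,\frac14,\dots$ and $f_t$ is a smooth
function of size $\om(t)$ that varies at scale $t$. To a cube $Q$ we attach
the Taylor polynomial $P_Q$ of $\sum_{t>\ell(Q)}f_t$ at the center of $Q$.
Taylor's formula then bounds $f-P_Q$ pointwise on all of $D$. The coefficients
of $P_Q$ are explicit sums: estimating them gives sufficiency, and prescribing
them gives necessity. Apart from calculus and linear algebra, we use only the
Lebesgue differentiation theorem and the $L^2$-boundedness of $T$.

\begin{rem}
The tools are not new; our contribution is the way they are combined.
We keep the general plan of \cite{VD}: subtract a polynomial adapted to the
cube, and test on functions for which this polynomial has a large leading
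part. Our test functions are smooth dyadic relatives of those in
\cite[Sec.\,2.6]{VD}. The description of smoothness by series of smooth dyadic
pieces is classical on $\Rd$ (see \cite[Ch.\,VI]{S93}). On Lipschitz domains,
kernels supported in a cone go back to Calder\'{o}n \cite{Ca}, and
Proposition~\ref{pr:dec} is an elementary finite order variant of Rychkov's
construction \cite{Ry}. The splitting into near and far parts in
Lemma~\ref{lem:main} is standard (cf.\ Peetre \cite{Pe} and
\cite[Sec.\,3.1]{VD}). No result of these works is used below.
\end{rem}

\subsection{Notation and organization of the paper}
Section~\ref{s:aux} describes $\Cw(D)$ by means of series and does not involve
$T$. Theorem~\ref{thm:main} is deduced in Section~\ref{s:proof}.

With $q$ as in \eqref{eq:upper}, we fix exponents $r$ and $p$ such that
\[
0\le n-1<r<n\le q<p<n+1 .
\]
We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $D$, $\om$, $T$
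and these exponents, but not on the function, cube, point or scale in
question; $X\approx Y$ is the two-sided version. The open ball with center $x$
and radius $\rho$ is $B(x,\rho)$. From now on, $\al$ is a multiindex and
\textit{the letter $t$ runs over the dyadic scales} $1,\frac12,\frac14,\dots$.

\section{Auxiliary results}\label{s:aux}

\subsection{Moduli of continuity and dyadic sums}
For $\ell>0$, let
\[
\sigma(\ell)=\sum_{t>\ell}\om(t)t^{-n}.
\]

\begin{lem}\label{lem:sums}
For $\ell>0$ and $0\le k\le n-1$, we have
\begin{gather}
\sum_{t\le\ell}\om(t)+\sum_{t>\ell}\om(t)(\ell/t)^p\lesssim\om(\ell),
\label{eq:s1}\\
\sum_t\om(t)t^{-k}\lesssim1,\label{eq:s2}\\
1+\sigma(\ell)\approx\om(\ell)/\omt(\ell).\label{eq:s3}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:lower} and \eqref{eq:upper}, the terms of the two sums in
\eqref{eq:s1} are at most $C\om(\ell)(t/\ell)^r$ and
$C\om(\ell)(\ell/t)^{p-q}$, respectively. The terms in \eqref{eq:s2} are at
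most $Ct^{r-k}$. Summing geometric series, we get \eqref{eq:s1} and
\eqref{eq:s2}.

If $\ell\ge1$, then both sides of \eqref{eq:s3} equal $1$. Let $\ell<1$ and
$I=\int_\ell^1\om(s)s^{-n-1}ds$. Since $\om$ increases,
\[
\int_{t/2}^{t}\om(s)s^{-n-1}ds\lesssim\om(t)t^{-n}
\lesssim\int_t^{2t}\om(s)s^{-n-1}ds .
\]
Sum the first inequality over $\ell<t\le1$ and the second over
$\ell<t\le\frac12$. This gives $I\lesssim\sigma(\ell)\lesssim\om(1)+I$, whence
$1+\sigma(\ell)\approx\max\{1,I\}$.
\end{proof}

\subsection{Admissible series and approximating polynomials}

\begin{df}
A series $F=\sum_tf_t$ of functions $f_t\in C^\infty(\Rd)$ is
\textit{$M$-admissible} if
\begin{equation}\label{eq:adm}
|\partial^\al f_t(x)|\le M\om(t)t^{-|\al|},\qquad x\in\Rd,\quad|\al|\le n+1.
\end{equation}
\end{df}

By \eqref{eq:s2} with $k=0$, such a series converges uniformly and
$|F|\lesssim M$. Given a cube $Q$ with center $x_0$ and side $\ell$, let $P_Q$
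be the Taylor polynomial of order $n$ at $x_0$ of the finite (possibly empty)
sum $\sum_{t>\ell}f_t$, that is,
\begin{equation}\label{eq:PQ}
P_Q(x)=\sum_{|\al|\le n}c_\al(x-x_0)^\al,\qquad
c_\al=\frac1{\al!}\sum_{t>\ell}\partial^\al f_t(x_0).
\end{equation}

\begin{lem}\label{lem:taylor}
Let $F=\sum_tf_t$ be $M$-admissible. For every cube $Q$ with center $x_0$ and
side $\ell$,
\begin{equation}\label{eq:taylor}
|F(x)-P_Q(x)|\lesssim M\om(\ell)\left(1+\frac{|x-x_0|}{\ell}\right)^p,
\qquad x\in\Rd.
\end{equation}
In particular, $F\in\Cw(D)$ and $\|F\|\lesssim M$.
\end{lem}

\begin{proof}
Put $\rho=|x-x_0|$, and let $J_t$ be the Taylor polynomial of order $n$ of
$f_t$ at $x_0$. If $\rho\le t$, then Taylor's formula gives
$|f_t(x)-J_t(x)|\lesssim M\om(t)(\rho/t)^{n+1}$. If $\rho>t$, then we bound
$f_t(x)$ and each term of $J_t(x)$ by \eqref{eq:adm} and get
$|f_t(x)-J_t(x)|\lesssim M\om(t)(\rho/t)^{n}$. As $n<p<n+1$, the exponent may
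be changed to $p$ in both cases. Consequently,
\begin{align*}
|F(x)-P_Q(x)|
&\le\sum_{t\le\ell}|f_t(x)|+\sum_{t>\ell}|f_t(x)-J_t(x)|\\
&\lesssim M\sum_{t\le\ell}\om(t)
 +M(\rho/\ell)^p\sum_{t>\ell}\om(t)(\ell/t)^p,
\end{align*}
and \eqref{eq:taylor} follows from \eqref{eq:s1}. Taking $x\in Q$, we see that
$\osc(F,Q)\lesssim M\om(\ell)$. Together with $|F|\lesssim M$, this yields
$\|F\|\lesssim M$.
\end{proof}

\subsection{Decomposition of Zygmund functions}
Now we show that every function in $\Cw(D)$ is the sum of an admissible
series. The geometry of $D$ enters only through the next lemma. With $\delta$
and $R$ from Definition~\ref{df:lip}, put
\[
L=1+\delta,\qquad\eps=\frac{R}{12L},\qquad
D_s=\{x\in\Rd:\ \dist(x,D)<\eps s\}.
\]

\begin{lem}\label{lem:cone}
For each $a\in\overline D$, there are an open ball $U\ni a$ and a cube $V$
with $\ell(V)\le1$ such that the cube $x+sV=\{x+sz:\ z\in V\}$ lies in $D$
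whenever $0<s\le1$ and $x\in U\cap D_s$.
\end{lem}

\begin{proof}
If $a\in D$, take $U=B(a,\rho)$ and a small cube $V\subset B(0,\rho)$, where
$2\rho=\dist(a,\partial D)$.

Let $a\in\partial D$. In the notation of Definition~\ref{df:lip}, let $e$ be
the unit vector of the $x_d$-axis and $h(x)=x_d-A(x')$. The function $h$ is
$L$-Lipschitz, and $h(x+\lambda e)=h(x)+\lambda$. Take $U=B(a,R/4)$ and a
small cube $V\subset B(2L\eps e,\eps)$. Given $x\in U\cap D_s$ and $z\in V$,
pick $y\in D$ with $|x-y|<\eps s$. Both $y$ and $x+sz$ are within
$3L\eps=R/4$ of $x$, so they belong to $\QQ$. Also, $x+sz$ is within $2\eps s$
of $y+2L\eps se$. Hence
\[
h(x+sz)\ge h(y+2L\eps se)-2L\eps s=h(y)>0,
\]
which means that $x+sz\in D$.
\end{proof}

\begin{pr}\label{pr:dec}
Every $f\in\Cw(D)$ coincides a.e.\ on $D$ with the sum of an $M$-admissible
series, where $M\lesssim\|f\|$.
\end{pr}

\begin{proof}
\textit{Step 1: local construction.}
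Fix a pair $U$, $V$ from Lemma~\ref{lem:cone}. There is a smooth function
$\varphi$, supported in the interior of $V$, such that
\begin{equation}\label{eq:phi}
\int P\varphi\,dz=P(0),\qquad P\in\Pn.
\end{equation}
Indeed, take a smooth $b\ge0$, $b\not\equiv0$, supported there. With respect
to the inner product $\int PSb\,dz$ on the real polynomials in $\Pn$, the
functional $P\mapsto P(0)$ is represented by some $S$, and we set
$\varphi=Sb$.

Let $f=0$ outside $D$, and consider the smooth function
\[
u_s(x)=\int f(x+sz)\varphi(z)\,dz
=s^{-d}\int f(y)\,\varphi\Big(\frac{y-x}{s}\Big)dy,
\qquad x\in\Rd,\ s>0.
\]
Since $\int\varphi=1$, we have $u_s\to f$ as $s\to0$ at all Lebesgue points of
$f$. Let $|\al|\le n+1$. Differentiating the last integral, we obtain
$|\partial^\al u_1|\lesssim\|f\|_{L^1(D)}$ and
\begin{equation}\label{eq:der}
\partial_s\partial_x^\al u_s(x)
=s^{-|\al|-1}\int_Vf(x+sz)\varphi_\al(z)\,dz,
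\end{equation}
where
$\varphi_\al=(-1)^{|\al|+1}(d+|\al|+z\cdot\nabla)\partial^\al\varphi$.

The same identity is valid with any $P\in\Pn$ in place of $f$. In that case
$u_s=P$ for all $s$ by \eqref{eq:phi}, so both sides vanish. Therefore, we may
replace $f$ by $f-P$ on the right of \eqref{eq:der}. Minimizing over $P$ and
using Lemma~\ref{lem:cone}, we get
\begin{equation}\label{eq:ds}
|\partial_s\partial_x^\al u_s(x)|
\lesssim s^{-|\al|-1}\osc(f,x+sV)\le\|f\|\,\om(s)s^{-|\al|-1}
\end{equation}
for $0<s\le1$ and $x\in U\cap D_s$. Now put
\[
v_1=u_1,\qquad v_t=u_t-u_{2t}=-\int_t^{2t}\partial_su_s\,ds
\quad\text{for } t\le\tfrac12 .
\]
The series $\sum_tv_t$ telescopes and converges to $f$ a.e. Since
$D_t\subset D_s$ and $\om(s)\lesssim\om(t)$ for $t\le s\le2t$, estimate
\eqref{eq:ds} and the bound for $\partial^\al u_1$ give
\begin{equation}\label{eq:vt}
|\partial^\al v_t|\lesssim\|f\|\,\om(t)t^{-|\al|}
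\quad\text{on } U\cap D_t,\qquad|\al|\le n+1.
\end{equation}

\textit{Step 2: gluing.}
Cover $\overline D$ by finitely many balls $U_i$ from Lemma~\ref{lem:cone},
and let $v_{i,t}$ be the corresponding functions from Step~1. Choose
$\eta_i\in C_c^\infty(U_i)$ with $\sum_i\eta_i=1$ on $D$. Let $\theta_t$ be
the convolution of $\chi_{D_{t/2}}$ with a standard mollifier of radius
$\eps t/4$. Then $\theta_t=1$ on $D$, $\supp\theta_t\subset D_t$, and
$|\partial^\al\theta_t|\lesssim t^{-|\al|}$ for $|\al|\le n+1$. Set
\[
f_t=\sum_i\theta_t\,\eta_i\,v_{i,t}.
\]
We have $\sum_tf_t=\sum_i\eta_if=f$ a.e.\ on $D$. The factor $\theta_t\eta_i$
is supported in $U_i\cap D_t$, and
$|\partial^\al(\theta_t\eta_i)|\lesssim t^{-|\al|}$ because $t\le1$. So
\eqref{eq:vt} and the Leibniz rule give \eqref{eq:adm} with $M\lesssim\|f\|$.
\end{proof}

\begin{rem}\label{rem:loc}
The functions $f_t$ involve $u_s(x)$ only for $x\in U\cap D_s$, and
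$\|f\|_{L^1(D)}$ serves only to bound $\partial^\al u_1$. The sets
$x+\supp\varphi$, $x\in U\cap D_1$, lie in a fixed compact subset of $D$. Thus
the construction applies to any $f\in L^1_{loc}(D)$ with
$\|f\|_{\om,D}<\infty$ and shows that $f\in L^\infty(D)$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{Main auxiliary estimate}
Throughout this section, $Q\subset D$ is an arbitrary cube with center $x_0$
and side $\ell$. The following lemma serves for both implications.

\begin{lem}\label{lem:main}
If $F=\sum_tf_t$ is $M$-admissible and $P_Q$ is given by \eqref{eq:PQ}, then
\[
\osc(T_DF-T_DP_Q,\,Q)\lesssim M\om(\ell).
\]
\end{lem}

\begin{proof}
Let $B=B(x_0,\sqrt d\,\ell)$, $g_1=(F-P_Q)\chi_{D\cap B}$ and
$g_2=(F-P_Q)\chi_{D\setminus B}$. Then $T_DF-T_DP_Q=Tg_1+Tg_2$ on $Q$.

By \eqref{eq:taylor}, $|g_1|\lesssim M\om(\ell)\chi_B$. Hence, by the
Cauchy--Schwarz inequality and the $L^2$-boundedness of $T$,
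\[
\osc(Tg_1,Q)\le|Q|^{-1/2}\|Tg_1\|_{L^2}
\lesssim|Q|^{-1/2}\|g_1\|_{L^2}\lesssim M\om(\ell).
\]

The function $g_2$ is integrable and vanishes on $B$, so
$Tg_2\in C^{n+1}(B)$. Let $|\al|=n+1$ and $x\in Q$. For $y\notin B$, we have
$|x-y|\ge|y-x_0|/2$, and thus
$|\partial^\al K(x-y)|\lesssim|y-x_0|^{-d-n-1}$ by homogeneity. Since $p<n+1$,
estimate \eqref{eq:taylor} yields
\[
|\partial^\al Tg_2(x)|
\lesssim\frac{M\om(\ell)}{\ell^{p}}
\int_{|y-x_0|\ge\ell}|y-x_0|^{p-d-n-1}\,dy
\lesssim\frac{M\om(\ell)}{\ell^{n+1}}.
\]
By Taylor's formula, $\osc(Tg_2,Q)\lesssim M\om(\ell)$.
\end{proof}

It is convenient to express the conditions of the theorem through the
monomials $m_\al(x)=(x-x_0)^\al$. As $D$ is bounded,
$\|m_\al\|=\|m_\al\|_{L^1(D)}\lesssim1$ for $|\al|\le n$. Under condition~(i),
the linear map $T_D:\Pn\to\Cw(D)$ is bounded because $\dim\Pn<\infty$.
So (i) implies
\begin{equation}\label{eq:i}
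\osc(T_Dm_\al,Q)\lesssim\om(\ell),\qquad|\al|\le n.
\end{equation}
Next, if $P=\sum_{|\al|=n}a_\al m_\al$, then $\|P\|\approx\sum|a_\al|$; here
the lower bound for $\|P\|$ holds because $a_\al=\partial^\al P/\al!$ is a
linear functional on $\Pn$ that does not depend on $x_0$. Hence (ii) is
equivalent to
\begin{equation}\label{eq:ii}
\osc(T_Dm_\al,Q)\lesssim\omt(\ell),\qquad|\al|=n.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}: sufficiency}
Suppose that (i) and (ii) are satisfied, and let $f\in\Cw(D)$. By
Proposition~\ref{pr:dec}, we may regard $f$ as the sum of an $M$-admissible
series with $M\lesssim\|f\|$. By \eqref{eq:adm} and \eqref{eq:s2}, the
coefficients in \eqref{eq:PQ} satisfy $|c_\al|\lesssim M$ for $|\al|<n$ and
$|c_\al|\le M\sigma(\ell)$ for $|\al|=n$. Therefore, Lemma~\ref{lem:main},
\eqref{eq:i}, \eqref{eq:ii} and \eqref{eq:s3} give
\begin{align*}
\osc(T_Df,Q)
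&\lesssim M\om(\ell)+\sum_{|\al|\le n}|c_\al|\osc(T_Dm_\al,Q)\\
&\lesssim M\om(\ell)+M\sigma(\ell)\omt(\ell)\lesssim M\om(\ell).
\end{align*}
Also,
$\|T_Df\|_{L^1(D)}\lesssim\|T_Df\|_{L^2(D)}\lesssim\|f\|_{L^2(D)}\lesssim M$.
Thus $\|T_Df\|\lesssim\|f\|$.\qed

\subsection{Proof of Theorem~\ref{thm:main}: necessity}
Suppose that $T_D$ is bounded on $\Cw(D)$. This space contains $\Pn$, so (i)
and \eqref{eq:i} hold. To prove \eqref{eq:ii}, fix $\al$ with $|\al|=n$ and
put
\[
F(x)=\sum_t\om(t)\,\psi\Big(\frac{x-x_0}{t}\Big),\qquad
\psi(z)=z^\al e^{-|z|^2}.
\]
Each derivative of $\psi$ is bounded, so this series is $M$-admissible with
$M\lesssim1$. By Lemma~\ref{lem:taylor}, $\|T_DF\|\lesssim\|F\|\lesssim1$.
The Taylor polynomial of order $n$ of $\psi$ at the origin is $z^\al$, and
therefore
\[
P_Q=\sum_{t>\ell}\om(t)t^{-n}m_\al=\sigma(\ell)\,m_\al .
\]
Now Lemma~\ref{lem:main} shows that
\[
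\sigma(\ell)\osc(T_Dm_\al,Q)
\le\osc(T_DF,Q)+\osc(T_DF-T_DP_Q,Q)\lesssim\om(\ell).
\]
Adding \eqref{eq:i} and using \eqref{eq:s3}, we conclude that
\[
\osc(T_Dm_\al,Q)\lesssim\frac{\om(\ell)}{1+\sigma(\ell)}\approx\omt(\ell),
\]
which is \eqref{eq:ii}.\qed

\end{document}
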